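# A coin-tossing proof of the Reiß–Wahl theorem on boundary functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiß and Wahl constructed an estimator of $\int\Phi(g(x))\,dx$ from a Poisson process supported above an unknown Hölder curve $g$. They computed its variance and showed that it has uniformly minimum variance among unbiased estimators (UMVU). We prove this theorem in full from elementary properties of Poisson processes. The idea is to split a process of twice the intensity by fair coins and compute the variance of one sum in two ways. We also give short proofs of the accompanying minimax rates and correct the local lower bound in the Lipschitz case.

## 1. Introduction

Fix $0<\beta\le1$, $R>0$ and $n\in\mathbb N$. Let $\mathcal C=\mathcal C^\beta(R)$ be the set of functions $g:[0,1]\to\mathbb R$ with $|g(x)-g(x')|\le R|x-x'|^\beta$ for all $x,x'$. Under $P_g$, $g\in\mathcal C$, we observe a Poisson process $\eta=\{(X_j,Y_j)\}$ on $[0,1]\times\mathbb R$ with intensity measure
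$$\mu_g(dx\,dy)=n\,\mathbf 1\{y\ge g(x)\}\,dx\,dy .$$
Let $\Phi(u)=\Phi(0)+\int_0^u\Phi'$, where $\Phi'$ is a locally integrable Borel function. The target is $F(g)=\int_0^1\Phi(g(x))\,dx$. Define
$$\hat g(x)=\min_j\big(Y_j+R|x-X_j|^\beta\big),\qquad 
\hat F=F(\hat g)-\frac1n\sum_j\Phi'(Y_j)\,\mathbf 1\{Y_j\le\hat g(X_j)\},$$
$$V(g)=\frac1n\int_0^1\!\int_0^\infty\Phi'(g(x)+u)^2\,P_g\big(\hat g(x)-g(x)\ge u\big)\,du\,dx .$$

The main theorem of Reiß and Wahl [RW, Theorem 2.4] is the following.

**Theorem 1.** *Let $g\in\mathcal C$ and $V(g)<\infty$.*

*(a) $E_g\hat F=F(g)$ and $\operatorname{Var}_g\hat F=V(g)$.*

*(b) If an estimator $T$ satisfies $E_hT=F(h)$ for all $h\in\mathcal C$, then $\operatorname{Var}_gT\ge V(g)$.*

*In particular, if $V$ is finite on $\mathcal C$, then $\hat F$ is UMVU over $\mathcal C$.*

### Earlier proofs

Reiß and Selk [RS] treated linear functionals. They found the compensator of a continuous-time counting process attached to $\hat g$. From a likelihood formula they showed that $\hat g$ is sufficient and complete. The proof in [RW] imports both results. It obtains (a) from a stochastic integral, its predictable quadratic variation and martingale convergence. It obtains (b) from the Lehmann–Scheffé theorem.

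A second route to the moments uses a spatial strong Markov property. Baldin and Reiß [BR] took it for convex hulls. Last and Molchanov [LM1] developed it for general Poisson hulls, including the present model. They identify the error as a Kabanov–Skorohod integral and compute its variance [LM1, Theorem 5.1]. Their 2026 paper [LM2] proves the Markov property from the multivariate Mecke equation and Laplace functionals, and derives further moment identities.

### What is new

The main contribution is the proof of (a) in Section 2.1. It needs no compensator, stochastic integral, stopping set or Mecke equation. It works directly under the hypothesis $V(g)<\infty$, without truncating $\Phi'$.

Our proof of (b) keeps the generating class of events from [RS, Proposition 3.1]. One conditioning identity replaces the dominating measure, the likelihood, the factorisation criterion and the Lehmann–Scheffé theorem.

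Two further ideas are borrowed. Ordering the points by height comes from [RS]. Introducing an independent copy and random signs is the classical symmetrisation device of empirical process theory [VW, §2.3].

Section 2 contains the entire proof of Theorem 1. Sections 3 and 4 treat the other theorems of [RW], which concern minimax rates. We recover them as stated, with one exception: the local lower bound is false as stated when $\beta=1$. For that case we give a counterexample and a corrected bound.

## 2. Proof of Theorem 1

We use three textbook facts about Poisson processes [K, Chapters 2, 3 and 5].

* **Restriction.** The restrictions to disjoint sets are independent Poisson processes.
* **Colouring.** Independent fair coins split a Poisson process of intensity $2\mu$ into two independent Poisson processes of intensity $\mu$.
* **Campbell's formulas.** For a *deterministic* function $w$, the sum of $w$ over a Poisson process of intensity $\mu$ has mean $\int w\,d\mu$ if $w\ge0$ or $w\in L^1(\mu)$. It has variance $\int w^2d\mu$ if $w\in L^1(\mu)\cap L^2(\mu)$.

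Below any fixed height there are finitely many points. Given their number, they are independent and uniform, so we may ignore coincidences such as ties in height.

Only points with $Y_j\le\min_kY_k+R$ affect $\hat g$, so $\hat g$ is a minimum of finitely many members of $\mathcal C$. Since $\mathcal C$ is closed under finite minima and maxima, $\hat g\in\mathcal C$. For $h\in\mathcal C$, the Hölder condition gives
$$\hat g\ge h\iff Y_j\ge h(X_j)\ \text{ for all }j. \tag{1}$$
In particular, $\hat g\ge g$.

### 2.1. Mean and variance

Put $\mu=\mu_g$ and $W(x,y)=\Phi'(y)\mathbf 1\{y\le\hat g(x)\}$. Then $W\in L^1(\mu)$ and $\int W\,d\mu=n(F(\hat g)-F(g))$. Hence
$$M:=n\big(F(g)-\hat F\big)=\sum_{z\in\eta}W(z)-\int W\,d\mu,\qquad v:=n^2V(g)=E\int W^2d\mu .$$
We must show that $EM=0$ and $\operatorname{Var}M=v$.

Let $Z_1,Z_2,\dots$ be the points of a Poisson process of intensity $2\mu$, listed by increasing height. Give them independent fair signs $\varepsilon_1,\varepsilon_2,\dots$. Take the points with sign $+1$ as the data $\eta$. The others form an independent copy $\eta'$. With $W$ built from $\eta$ alone, consider
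$$A=\sum_j\varepsilon_jW(Z_j)=\sum_{z\in\eta}W(z)-\sum_{z\in\eta'}W(z).$$
Only finitely many terms are nonzero.

*First computation.* The inequality $y\le\hat g(x)$ can fail only because of a data point of height strictly less than $y$. So $W(Z_j)$ is determined by the positions $(Z_k)$ and the earlier signs $\varepsilon_1,\dots,\varepsilon_{j-1}$. Thus $\varepsilon_j$ is independent of $W(Z_j)$ and the earlier terms of $A$, taken together. It follows that
$$\sum_jE\,W(Z_j)^2=2E\sum_j\mathbf 1\{\varepsilon_j=-1\}W(Z_j)^2=2E\sum_{z\in\eta'}W(z)^2=2v,$$
where the last step is Campbell's formula for $\eta'$, given $\eta$. By the same independence, the terms $\varepsilon_jW(Z_j)$ are centred and orthogonal. Since $v<\infty$, their series converges in $L^2$, and
$$EA=0,\qquad\operatorname{Var}A=2v .$$

*Second computation.* Given $\eta$, the function $W$ is deterministic. Campbell's formulas for $\eta'$ give
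$$E[A\mid\eta]=M,\qquad\operatorname{Var}(A\mid\eta)=\int W^2d\mu .$$

Therefore $EM=0$, and the law of total variance reads $2v=\operatorname{Var}M+v$. This proves (a). ∎

### 2.2. Minimum variance

Let $h\in\mathcal C$. By (1), the event $\{\hat g\ge h\}$ says that the bounded region $\{g(x)\le y<h(x)\}$ contains no point. It has positive probability, and restriction gives
$$P_g(\,\cdot\mid\hat g\ge h)=P_{g\vee h}. \tag{2}$$
Consequently $n^2V(g\vee h)\le E_g[\int W^2d\mu_g\mid\hat g\ge h]<\infty$. By (a), both $T$ and $\hat F$ are unbiased at $g\vee h$, so (2) yields
$$E_g\big[(T-\hat F)\,\mathbf 1\{\hat g\ge h\}\big]=0\qquad\text{for all }h\in\mathcal C .$$
These events are closed under intersection, and the one with $h=g$ has probability one. They generate $\sigma(\hat g)$, because $\{\hat g(x)\ge y\}=\{\hat g\ge y-R|\cdot-x|^\beta\}$. By the $\pi$–$\lambda$ theorem, $E_g[T-\hat F\mid\hat g]=0$.

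We check below that $\hat F$ is almost surely a measurable function of $\hat g$. Hence $E_g[T\mid\hat g]=\hat F$, and so $\operatorname{Var}_gT\ge\operatorname{Var}_g\hat F=V(g)$.

For the check, we show that the points counted in $\hat F$ are exactly the local minima of $\hat g$ in $(0,1)$. Write $c_j(x)=Y_j+R|x-X_j|^\beta$.

* Suppose $\hat g$ has a local minimum at $x\in(0,1)$, and choose $j$ with $c_j(x)=\hat g(x)$. Then $c_j\ge\hat g$ also has a local minimum at $x$. So $x=X_j$ and $Y_j=\hat g(X_j)$.
* Almost surely, $X_j\in(0,1)$ and $Y_j\ne c_k(X_j)$ for all $k\ne j$. So $Y_j\le\hat g(X_j)$ implies that $\hat g=c_j$ near $X_j$, which is then a strict local minimum.

An open subinterval of $(0,1)$ contains one of these finitely many minima exactly when it contains rationals $x_1<x_2<x_3$ with $\hat g(x_2)<\min\{\hat g(x_1),\hat g(x_3)\}$. Their locations, and hence $\hat F$, are therefore measurable functions of $\hat g$. This completes the proof of Theorem 1. ∎

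## 3. The local minimax rate

Put
$$\alpha=\frac1{\beta+1},\qquad b=\frac\beta{\beta+1},\qquad\gamma=\frac{2\beta+1}{\beta+1}=1+b=2-\alpha .$$
Fix $f\in\mathcal C$ and let $B_\delta=\{g\in\mathcal C:\|g-f\|_2\le\delta\}$. Set $R_f=R$ if $\beta<1$, and $R_f=R-|f'|$ if $\beta=1$.

**Theorem 2.**

*(a) Suppose that $|\Phi'(u)|\le Ke^{K|u|}$ for some $K$, and that the map $g\mapsto\Phi'\circ g$ on $\mathcal C$ is continuous at $f$ for the $L^2$-norms. Then*
$$\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{g\in B_\delta}n^\gamma E_g(\hat F-F(g))^2\le\Gamma(b)(2Rb)^\alpha\,\|\Phi'\circ f\|_2^2 .$$

*(b) If $\Phi'$ is continuous, then for every $\delta>0$, with the infimum over all estimators,*
$$\liminf_{n\to\infty}\inf_T\sup_{g\in B_\delta}n^\gamma E_g(T-F(g))^2\ge\frac1{30}\int_0^1(\Phi'\circ f)^2R_f^\alpha\,dx .$$

*(c) If $\beta=1$, $f(x)=Rx$ and $\Phi(u)=u$, then the left side in (a) is zero.*

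Part (a) is [RW, Corollary 2.10]. For $\beta<1$, part (b) is [RW, Theorem 2.14] with an absolute constant. For $\beta=1$, that theorem asserts a bound with $R$ in place of $R_f$, which (c) refutes. The reason is that the perturbations of $f$ used there need not lie in $\mathcal C$.

**Proof of (a).** If $\hat g(x)\ge g(x)+u$, then the region $\{(t,y):0\le y-g(t)<u-2R|t-x|^\beta\}$ contains no point. Its area is at least
$$\int_0^1(u-2Rt^\beta)_+\,dt\ge bu\min\{1,(u/2R)^{1/\beta}\}.$$
Substituting $u=n^{-b}t$ in the definition of $V$ gives
$$n^\gamma V(g)\le\int_0^\infty\|\Phi'\circ(g+n^{-b}t)\|_2^2\,k_n(t)\,dt,\qquad k_n(t)=e^{-bt\min\{n^\alpha,\,(t/2R)^{1/\beta}\}}. \tag{3}$$

The functions in $B_\delta$ are uniformly bounded. So for $g\in B_\delta$ and $n\ge n_0$, the integrand is at most a constant times $e^{2Kt}k_{n_0}(t)$, which is integrable if $n_0$ is large. For fixed $t$ and large $n$ we have $g+n^{-b}t\in B_{2\delta}$. The reverse Fatou lemma, applied along any sequence $g_n\in B_\delta$, gives
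$$\limsup_n\sup_{g\in B_\delta}n^\gamma V(g)\le\sup_{g\in B_{2\delta}}\|\Phi'\circ g\|_2^2\int_0^\infty e^{-bt(t/2R)^{1/\beta}}dt .$$
The integral equals $\Gamma(b)(2Rb)^\alpha$. Apply Theorem 1(a) and let $\delta\to0$. ∎

**Proof of (b).** We use the Bernoulli prior applied to linear functionals in [RS, Theorem 2.6]; see also [KT]. Reiß and Wahl leave open whether this prior works for general $\Phi$ [RW, Remark 2.18]. It does, because $F$ is exactly additive over perturbations with disjoint supports.

A *$\rho$-bump* on an open interval $I$ is the function $\rho\operatorname{dist}(\cdot,\mathbb R\setminus I)^\beta$. A sum of $\rho$-bumps on disjoint intervals $I_k$ equals $\rho\operatorname{dist}(\cdot,\mathbb R\setminus\bigcup I_k)^\beta$, so it lies in $\mathcal C^\beta(\rho)$. A bump has area $2\rho(|I|/2)^{\beta+1}/(\beta+1)$. If this area is $1/n$, then $|I|\le2(\rho n)^{-\alpha}$.

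*Making room for bumps.* For small $\tau>0$ we choose a function $f_0$ and a step function $\rho$.

* If $\beta<1$, let $f_0(x)=\frac{1-\tau}\tau\int_0^\tau f(\min\{x+t,1\})\,dt$ and $\rho=R/2$. Then $f_0\in\mathcal C^\beta((1-\tau)R)$. Since $f_0$ is Lipschitz, there is $d>0$ with $|f_0(x)-f_0(x')|\le\frac R2|x-x'|^\beta$ for $|x-x'|\le d$. Treating distances below and above $d$ separately, we get $f_0+\psi\in\mathcal C$ whenever $\psi\in\mathcal C^\beta(R/2)$ and $0\le\psi\le\tau Rd^\beta$.
* If $\beta=1$, let $f_0$ interpolate $f$ linearly on a dyadic grid of mesh $\tau$, and let $\rho=(R-|f_0'|)/2$. Adding disjoint $\rho$-bumps inside the grid cells keeps all slopes in $[-R,R]$.

As $\tau\to0$, we have $f_0\to f$ uniformly and $\rho\to R_f/2$ almost everywhere. Fix $\tau$ with $\|f_0-f\|_\infty<\delta$. On each step of $\rho$ with positive value, place as many adjacent $\rho$-bumps of area $1/n$ as fit. Call them $\psi_k$, with intervals $I_k$. For large $n$, all functions
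$$g_\theta=f_0+\sum_k\theta_k\psi_k,\qquad\theta_k\in\{0,1\},$$
lie in $B_\delta$.

*The Bayes risk.* Let $D_k=\{f_0(x)\le y<f_0(x)+\psi_k(x)\}$ and $\Delta_k=\iint_{D_k}\Phi'(y)\,dx\,dy$. Then
$$F(g_\theta)=F(f_0)+\sum_k\theta_k\Delta_k .$$
Let the $\theta_k$ be independent fair coins. The pairs $(\theta_k,\eta\cap D_k)$ are independent of one another and of the rest of $\eta$.

A point in $D_k$ reveals that $\theta_k=0$. The event that $D_k$ is empty occurs together with $\theta_k=1$ with probability $1/2$, and together with $\theta_k=0$ with probability $1/(2e)$. Thus $E\operatorname{Var}(\theta_k\mid\eta)=1/(2(e+1))$. The maximal risk of any estimator is therefore at least
$$E\operatorname{Var}\big(F(g_\theta)\mid\eta\big)=\frac1{2(e+1)}\sum_k\Delta_k^2 .$$

By continuity, $n\Delta_k=\Phi'(f_0(x))+o(1)$ uniformly in $k$ and $x\in I_k$. Since $1/|I_k|\ge(\rho n)^\alpha/2$,
$$n^\gamma\sum_k\Delta_k^2\ge\frac12\sum_k\int_{I_k}(n\Delta_k)^2\rho^\alpha\,dx\longrightarrow\frac12\int_0^1(\Phi'\circ f_0)^2\rho^\alpha\,dx .$$
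Let $\tau\to0$, and use $2^{-\alpha}\ge1/2$ and $8(e+1)<30$. ∎

**Proof of (c).** Any $q\in\mathcal C^\beta(L)$ satisfies
$$\|q\|_\infty\le\ell^{-1/p}\|q\|_p+L\ell^\beta\qquad(0<\ell\le1,\ p\ge1), \tag{4}$$
because every interval of length $\ell$ in $[0,1]$ contains a point where $|q|\le\ell^{-1/p}\|q\|_p$.

Let $\delta\le1$ and $g\in B_\delta$. The function $q=f-g$ is nondecreasing and $2R$-Lipschitz. By (4) with $p=2$ and $\ell=\delta^{2/3}$, we have $\|q\|_\infty\le(1+2R)\delta^{2/3}$.

Now let $\ell\in(0,1)$ be arbitrary. Over a strip of width $\ell$, the minimum of $Y_j-g(X_j)$ is exponential with mean $1/(n\ell)$. For $x\ge\ell$ and $X_j\in[x-\ell,x]$,
$$\hat g(x)-g(x)\le Y_j-g(X_j)+q(x)-q(x-\ell).$$
For $x<\ell$ and $X_j\in[0,\ell]$, the same bound holds with $2R\ell$ in place of the increment of $q$. Integrating over $x$,
$$nV(g)=E_g\int_0^1(\hat g-g)\,dx\le\frac1{n\ell}+2\ell\|q\|_\infty+2R\ell^2 .$$
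Taking $\ell=\delta^{-1/3}n^{-1/2}$ gives $\limsup_n\sup_{B_\delta}n^{3/2}V\le(3+4R)\delta^{1/3}$. Let $\delta\to0$. ∎

## 4. Norm estimation and testing

Let $p\ge1$ and $\Phi(u)=|u|^p$. Put $\hat T=\max\{\hat F,0\}^{1/p}$ and $r=r_n^*=n^{-(\beta+1/(2p))/(\beta+1)}$. Constants $c,C>0$ depend only on $\beta,R,p$. The next theorem combines [RW, Theorems 3.1 and 4.1].

**Theorem 3.**

*(a) $\sup_{g\in\mathcal C}E_g\big|\hat T-\|g\|_p\big|\le Cr_n^*$, and*
$$\liminf_{n\to\infty}\,(r_n^*)^{-1}\inf_T\sup_{g\in\mathcal C}E_g\big|T-\|g\|_p\big|>0 .$$

*(b) Consider testing $g=0$ against $\{g\in\mathcal C:\|g\|_p\ge r_n\}$, where $r_n>0$. Define the total error as the type I error plus the maximal type II error. If $r_n/r_n^*\to\infty$, the total error of the test $\mathbf 1\{\hat F\ge r_n^p/2\}$ tends to $0$. If $r_n/r_n^*\to0$, the infimum of the total error over all tests tends to $1$.*

**Proof of the upper bounds.** One estimate covers all $p$. Put $\ell=n^{-\alpha}$ and $s=n^{-b}=\ell^\beta$, so that $n^{-\gamma}=s^2\ell$ and $r=s\ell^{1/(2p)}$. Since $k_n\le k_1$, inequality (3) gives, with $0^0=1$,
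$$V(g)\le Cs^2\ell\Big(\int_0^1|g|^{2p-2}dx+s^{2p-2}\Big). \tag{5}$$
Let $a=\max\{\|g\|_p,r\}$. Then $s\le\ell^{-1/(2p)}a$, and (4) gives $\|g\|_\infty\le(1+R)\ell^{-1/p}a$. Also $\int|g|^{2p-2}\le\|g\|_\infty^{p-1}\|g\|_p^{p-1}$. So both terms in the bracket in (5) are at most $C\ell^{-(p-1)/p}a^{2p-2}$, and
$$V(g)\le Cr^2a^{2p-2}.$$

Next,
$$\big|\hat T-\|g\|_p\big|\le r+a^{1-p}\,|\hat F-F(g)| .$$
This is clear if $\hat T$ and $\|g\|_p$ are both at most $r$. Otherwise their maximum is at least $a$, and we use $|u^p-w^p|\ge|u-w|\max\{u,w\}^{p-1}$ for $u,w\ge0$. Since $E_g|\hat F-F(g)|\le V(g)^{1/2}$, the upper bound in (a) follows.

The test in (b) rejects when $\hat T\ge2^{-1/p}r_n$. It can err only if $|\hat T-\|g\|_p|\ge(1-2^{-1/p})r_n$. By Markov's inequality, its total error is at most $Cr/r_n$.

**Proof of the lower bounds.** Here we follow [RW]. Suppose $r_n/r\to0$. Choose integers $m\to\infty$ with $m^{-\beta-1/(2p)}\sim\sqrt{r_nr}$. Let $\psi_1,\dots,\psi_m$ be the $R$-bumps on $m$ equal subintervals of $[0,1]$. Then $\kappa:=n\int\psi_k=O(nm^{-\beta-1})\to0$.

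Let $g_\theta=\sum_k\theta_k\psi_k$, where the $\theta_k$ are independent Bernoulli variables of mean $\omega=m^{-1/2}$. By Chebyshev's inequality, $\sum\theta_k\ge\sqrt m/2$ with probability tending to one. On that event, $\|g_\theta\|_p\ge cm^{-\beta-1/(2p)}\ge r_n$ for large $n$.

By (2), the mixture of the laws $P_{g_\theta}$ has $P_0$-density
$$L=\prod_{k=1}^m\Big(1-\omega+\omega e^\kappa\,\mathbf 1\{\text{no point lies below }\psi_k\}\Big).$$
Under $P_0$ the factors are independent with mean one, so
$$E_0(L-1)^2=\Big(1+\frac{e^\kappa-1}m\Big)^m-1\longrightarrow0 .$$
Hence the total variation distance between the mixture and $P_0$ tends to zero. The total error is thus at least $1-o(1)$, uniformly over all tests. A constant test has total error $1$, which proves (b).

Finally, suppose that along a subsequence some estimators had maximal risk at most $\tau_nr$, with $0<\tau_n\to0$. Put $r_n=\sqrt{\tau_n}\,r$. Thresholding these estimators at $r_n/2$ would give tests of total error at most $4\sqrt{\tau_n}$, contradicting (b). This proves the lower bound in (a). ∎
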